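\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\medskip}

\begin{document}

\title{Twisting Seifert surgeries: pseudo-seiferters of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a Seifert surgery along a seiferter, that is, a trivial knot which becomes a Seifert fiber, gives an infinite family of Seifert surgeries. Baker and Motegi showed that the only other circles with this effect are pseudo-seiferters, which become cables of fibers, and asked whether any exist. We give a method for producing pseudo-seiferters by band sums. For every $p\ge 2$ and every positive multiple $\omega$ of $p$, it yields a pseudo-seiferter with hyperbolic link complement, cabling order $p$ and linking number $\omega$. Each resulting family of Seifert fiber spaces has only finitely many members in common with any family obtained by twisting along a seiferter.
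\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ and an integer $m$, write $K(m)$ for the manifold obtained by $m$--surgery on $K$. The pair $(K,m)$ is a \textit{Seifert surgery} if $K(m)$ has a Seifert fibration, in which fibers of index zero are permitted. Given a trivial knot $c\subset S^3-K$, perform $(-\frac1n)$--surgery on $c$ and denote the images of $K$ and $m$ by $K_n$ and $m_n$. Then $m_n=m+n\,\lk(K,c)^2$. We call $\{(K_n,m_n)\}_{n\in\mathbb Z}$ the \textit{twist family} along $c$, and we keep the symbol $c$ for the core of the filled solid torus.

Deruelle, Miyazaki and Motegi \cite{DMM1} call $c$ a \textit{seiferter} for $(K,m)$ if it is a fiber of a Seifert fibration of $K(m)$. In that case every $(K_n,m_n)$ is a Seifert surgery. Their Seifert Surgery Network uses twists along seiferters, and along annuli bounded by two seiferters, to explain Seifert surgeries on hyperbolic knots in terms of those on torus knots. With Eudave-Mu\~noz \cite{DEMM}, they carried this out for three families given by the Montesinos trick. Behind this program lies the observation that short geodesics in knot complements tend to be seiferters \cite{MM,Mo1}.

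It is natural to ask whether seiferters account for all twist families of Seifert surgeries. Motegi \cite{Mo2} pointed out a second possible mechanism.

\begin{definition}[pseudo-seiferter]\label{def}
A trivial knot $c\subset S^3-K$ is a \textit{pseudo-seiferter of order $p\ge2$} for a Seifert surgery $(K,m)$ if the following hold.
\begin{enumerate}
\item In $K(m)$, the knot $c$ is a cable, of winding number $p$, of a fiber of a Seifert fibration.
\item The preferred longitude of $c\subset S^3$ is the cabling slope of $c\subset K(m)$.
\item $c$ is not a seiferter for $(K,m)$.
\end{enumerate}
\end{definition}

We include (3) in order to discard cables that happen to be fibers of another fibration.

Baker and Motegi \cite{BM} proved that there is no third mechanism. If $c$ is neither split from $K$ nor a meridian of $K$, and its twist family contains ten Seifert surgeries, then $c$ is a seiferter or a pseudo-seiferter. They also showed that a pseudo-seiferter cannot have linking number $\pm1$ with $K$. They had no example, and asked whether pseudo-seiferters exist.

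The closest earlier example is due to Wu \cite{Wu}. He found that the Seifert surgeries of Bleiler and Hodgson \cite{BH} with slope $4j+6$ on the $(-2,3,2j+1)$ pretzel knots come from a toroidal surgery on a knot of wrapping number two in a solid torus. A pseudo-seiferter of order two and linking number two is therefore implicit in his work, although it is not identified as one there or in \cite{BM}. We know of no earlier example of higher order.

Our main result is the following.

\begin{theorem}\label{main}
Let $p\ge2$, $l\ge1$ and $\varepsilon=\pm1$ be integers with $l+\varepsilon\ge2$. Set
\[
P=p+1,\qquad Q=Pl+\varepsilon,\qquad m=PQ-(l+\varepsilon),
\]
and let $K$ be the torus knot $T_{P,Q}$. There is a trivial knot $c\subset S^3-K$ with $\lk(K,c)=pl$ which has the following properties.
\begin{enumerate}
\item For every integer $n$, the knot $c$ is a pseudo-seiferter of order $p$ for $(K_n,m_n)$.
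\item $K_n(m_n)$ is Seifert fibered over the orbifold $S^2(Q,\ l+\varepsilon,\ |P-\varepsilon np|)$.
\item The link $K\cup c$ is hyperbolic.
\item A twist family along a seiferter, starting from any Seifert surgery, produces only finitely many of the manifolds $K_n(m_n)$.
\end{enumerate}
\end{theorem}

Every order occurs, and so does every linking number greater than one. Hence the linking number restriction of \cite{BM} is sharp among nonzero linking numbers. Assertion (4) says that the difference between the two mechanisms can be seen in the surgered manifolds alone.

\begin{corollary}\label{geodesic}
For $|n|$ sufficiently large, $K_n$ is hyperbolic and $c$ is the unique shortest closed geodesic in its complement. The length of $c$ tends to $0$ as $|n|\to\infty$, but $c$ is not a fiber of any Seifert fibration of $K_n(m_n)$.
\end{corollary}

Theorem~\ref{main} also bears on the question of which surgeries on torus knots can be twisted into Seifert surgeries on hyperbolic knots. It is conjectured in \cite{DMM3} that $(T_{P,Q},m)$ has no hyperbolic seiferter or hyperbolic annular pair when $P,Q\ge3$ and $|m-PQ|\ge2$. All the surgeries $(K,m)$ of Theorem~\ref{main} lie in this range, and every pair of values $P\ge3$ and $PQ-m\ge2$ occurs. So the analogous statement for arbitrary twist families of Seifert surgeries is false. This does not contradict the conjecture as posed.

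We do not classify pseudo-seiferters. Nor do we settle the two larger problems in this subject: whether Seifert fibered surgeries on hyperbolic knots are integral, and how many exceptional fibers they can have.

Section~\ref{sec:prelim} collects facts on cables and band sums. Section~\ref{sec:method} gives a criterion for a band sum to be a pseudo-seiferter (Theorem~\ref{criterion}), and Section~\ref{sec:examples} applies it to torus knots. Assertions (1) and (2) of Theorem~\ref{main} are proved in Subsection~\ref{sub:construction}, assertion (3) in Subsection~\ref{sub:hyperbolic}, and assertion (4) in Subsection~\ref{sub:euler}.

\section{Cables, band sums and surgeries}\label{sec:prelim}

Let $t$ be an oriented knot in $S^3$, with tubular neighborhood $W$ and preferred meridian--longitude pair $(\mu,\lambda)$. For coprime integers $p\ge2$ and $q$, the \textit{$(p,q)$--cable} of $t$ is a simple closed curve $C\subset\partial W$ representing $p\lambda+q\mu$. Thus $q=\lk(C,t)$.

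Push $C$ slightly into $W$. The \textit{cable space} $W_0=W-\inte N(C)$ is Seifert fibered over an annulus with one exceptional fiber, of index $p$. A regular fiber represents $p\lambda+q\mu$ on $\partial W$. On $\partial N(C)$ it has slope $pq$, which is called the \textit{cabling slope}.

\begin{lemma}[{\cite[Section 7]{Go}}]\label{cable}
The result of $(pq-\frac1n)$--surgery on $C\subset W$ is a solid torus with meridian $np^2\lambda+(npq-1)\mu$. The fibration of $W_0$ extends over this solid torus, with the core of the surgery as a regular fiber.
\end{lemma}

Next we recall the $m$--move of \cite{DMM1}, which is a handle slide. Let $\ell\subset\partial N(K)$ be a curve of slope $m$, oriented in the same direction as $K$. Let $C$ be an oriented knot in $S^3-N(K)$. Join $C$ to $\ell$ by a band in the exterior of $K$, and push the band sum off $N(K)$. We say that the resulting knot $c$ is obtained from $C$ by an \textit{$m$--move}. We always orient the knots so that $[c]=[\ell]-[C]$ in $H_1(S^3-K)$. Then
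\begin{equation}\label{eq:lk}
\lk(c,K)=m-\lk(C,K).
\end{equation}

\begin{lemma}\label{slide}
Suppose that $m\ne0$ and that $c$ is obtained from $C$ by an $m$--move. Then an isotopy of $K(m)$ carries $C$ to $c$, as unoriented knots. It takes the integral slope $f$ of $C$ to the slope $f+m-2\,\lk(C,K)$ of $c$. Both slopes are measured in $S^3$.
\end{lemma}

\textsc{Proof.}
The curve $\ell$ bounds a meridian disk of the filled solid torus in $K(m)$. Sliding $C$ along the band and across this disk gives the isotopy.

A knot $\gamma\subset S^3-K$ with framing $f$ has rational self-linking number $f-\lk(\gamma,K)^2/m$ in $K(m)$, and the isotopy preserves this number. Put $u=\lk(C,K)$, and let $f'$ be the image of $f$. By (\ref{eq:lk}),
\[
f'-\frac{(m-u)^2}{m}=f-\frac{u^2}{m}.
\]
Hence $f'=f+m-2u$.
\QED{Lemma~\ref{slide}}

We shall also use the following case of a theorem of Scharlemann.

\begin{theorem}[\cite{Sch}]\label{scharlemann}
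Let $M$ be a compact orientable $3$--manifold with compressible boundary. Let $K\subset M$ be a knot whose exterior is irreducible and has incompressible boundary. If a nontrivial surgery on $K$ yields a reducible manifold, then $K$ is a cable knot and the surgery slope is the cabling slope. In particular, the surgered manifold has a nontrivial lens space summand.
\end{theorem}

For a submanifold $M\subset S^3$ containing $K$, we write $M(K;m)$ for the result of $m$--surgery on $K$ in $M$.

\section{Pseudo-seiferters and band sums}\label{sec:method}

In \cite{DMM1,DMM3} seiferters are found by applying $m$--moves to fibers. We apply an $m$--move to a cable of a fiber instead. The framing then has to be controlled, and this costs one numerical condition.

Throughout this section we assume the following.
\begin{itemize}
\item $m\neq0$, and $K(m)$ has a Seifert fibration in which a knot $t\subset S^3-N(K)$ is a fiber.
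\item $W\subset S^3-N(K)$ is a fibered neighborhood of $t$. Its complement $X=K(m)-\inte W$ is fibered over a disk with exactly two exceptional fibers, whose indices are at least $2$ and are not both $2$.
\item $C\subset\partial W$ is a $(p,q)$--cable of $t$ whose slope differs from that of a regular fiber $h\subset\partial W$ of $X$.
\end{itemize}

\begin{lemma}\label{graph}
The manifold $Z=X\cup W_0$ is irreducible and is not Seifert fibered, even if fibers of index zero are allowed. Every incompressible torus in $Z$ is isotopic to $\partial W$ or to $\partial Z$.
\end{lemma}

\textsc{Proof.}
Both $X$ and $W_0$ are irreducible with incompressible boundary. Hence $Z$ is irreducible and $\partial W$ is essential in $Z$. Each of the two pieces has a unique Seifert fibration up to isotopy, and their fibers have different slopes on $\partial W$. So $Z=X\cup W_0$ is the torus decomposition of $Z$, and $Z$ has no ordinary Seifert fibration. A manifold with nonempty boundary and a fiber of index zero is reducible or is a solid torus, so this does not occur either.

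An incompressible torus in $Z$ can be isotoped into $X$ or $W_0$. In each of these it is boundary parallel.
\QED{Lemma~\ref{graph}}

\begin{theorem}[pseudo-seiferters from band sums]\label{criterion}
Suppose that an $m$--move changes $C$ into a knot $c$ which is trivial in $S^3$, and that
\begin{equation}\label{eq:framing}
m=2\,\lk(C,K)-pq.
\end{equation}
Then the following hold for every integer $n$.
\begin{enumerate}
\item The exterior of $c$ in $K_n(m_n)$ is homeomorphic to $Z$. The preferred longitude of $c$ corresponds to a regular fiber of $W_0$.
\item $K_n(m_n)$ is the Dehn filling of $X$ along $np^2\lambda+(npq-1)\mu$.
\item $c$ is a pseudo-seiferter of order $p$ for $(K_n,m_n)$.
\end{enumerate}
\end{theorem}

\textsc{Proof.}
By Lemma~\ref{slide} and (\ref{eq:framing}), an isotopy of $K(m)$ takes $C$ to $c$ and takes the cabling slope $pq$ to the slope $0$. Twisting changes neither the exterior of $c$ in the surgered manifold nor the preferred longitude of $c$. This proves (1).

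Under this isotopy, $(-\frac1n)$--surgery on $c$ corresponds to $(pq-\frac1n)$--surgery on $C$. By Lemma~\ref{cable} it replaces $W$ by a solid torus with the meridian stated in (2). The fibration of $X$ extends over this solid torus, with its core as a fiber. By the last part of Lemma~\ref{cable}, $c$ is a cable of this core with winding number $p$, and its cabling slope is the fiber of $W_0$. So conditions (1) and (2) of Definition~\ref{def} hold.

If $c$ were a seiferter, then $Z$ would be Seifert fibered, contrary to Lemma~\ref{graph}.
\QED{Theorem~\ref{criterion}}

\section{Pseudo-seiferters for surgeries on torus knots}\label{sec:examples}

From now on $p,l,\varepsilon,P,Q,m$ are as in Theorem~\ref{main}. Note that $3\le P<Q$.

\subsection{The twisting circles}\label{sub:construction}

Let $S^3=V_1\cup_TV_2$ be the genus one Heegaard splitting. Orient the cores $s_i$ of $V_i$ so that $\lk(s_1,s_2)=1$. Write $(a,b)\in H_1(T)$ for the class which equals $a[s_1]$ in $V_1$ and $b[s_2]$ in $V_2$. Fix a collar $T\times[0,3]\subset V_1$ with $T\times\{0\}=T$. For curves $\gamma,\gamma'\subset T$ of classes $(a,b),(a',b')$ we have
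\begin{equation}\label{eq:levels}
\lk(\gamma\times\{x\},\ \gamma'\times\{y\})=ab'\qquad\text{if } x>y.
\end{equation}

Place $K$ on $T$ in the class $(P,Q)$, and let $e\subset T$ be a curve of class $(1,l)$. The construction rests on the identity
\begin{equation}\label{eq:classes}
(P,Q)=(1,\ l+\varepsilon)+p\,(1,l).
\end{equation}

Since $Q-Pl=\varepsilon$, we may assume that $K$ meets $e$ once. Let $A\subset T$ be an annular neighborhood of $e$. Then $\alpha=K\cap A$ is a spanning arc of $A$. Let $\beta$ be the closure of $K-\alpha$.

Choose another spanning arc $\alpha'$ of $A$, with the same initial and terminal points as $\alpha$, so that the cycle $\alpha-\alpha'$ represents $p[e]$ in $H_1(A)$. By (\ref{eq:classes}), $\alpha'\cup\beta$ is a simple closed curve on $T$ of class $(1,l+\varepsilon)$. In particular it is a trivial knot.

Define
\begin{gather*}
t=e\times\{2\},\qquad W=A\times[1,3],\\
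C=(\alpha\times\{1\})\cup(\partial\alpha\times[1,3])\cup(\alpha'\times\{3\}).
\end{gather*}
Then $W$ is a tubular neighborhood of $t$, and $C$ is a simple closed curve on $\partial W$. Orient $C$ in the direction of $\alpha$.

\begin{lemma}\label{numbers}
\begin{enumerate}
\item $t$ is a fiber of a Seifert fibration of $K(m)$ over $S^2(P,Q,l+\varepsilon)$. Its exterior $X$ is fibered over a disk with exceptional fibers of indices $Q$ and $l+\varepsilon$. A regular fiber on $\partial W$ is $h=P\lambda+Q\mu$.
\item $C$ is the $(p,q)$--cable of $t$, where $q=pl+\varepsilon$. Moreover $\lk(C,K)=pQ$.
\end{enumerate}
\end{lemma}

\textsc{Proof.}
(1) By \cite{Mos}, the fibration of the exterior of $K$ extends over $K(m)$. Its exceptional fibers are $s_1$, $s_2$ and the core of the surgery, with indices $P$, $Q$ and $|PQ-m|=l+\varepsilon$ respectively. In preferred coordinates, a regular fiber on $\partial N(s_1)$ is $P\lambda+Q\mu$.

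The curve $e$ meets a meridian of $V_1$ once. Hence $t$ is isotopic to $s_1$ in $\inte V_1\subset S^3-K$. This isotopy preserves preferred coordinates, and (1) follows.

(2) By the choice of $\alpha'$, the curve $C$ is homologous to $p[t]$ in $W$. By (\ref{eq:levels}) we have $\lk(t,K)=Q$, and so $\lk(C,K)=pQ$.

To find $q=\lk(C,t)$, consider the knot
\[
U=\beta\cup(\partial\alpha\times[0,3])\cup(\alpha'\times\{3\}),
\]
oriented in the direction of $\beta$. The rectangle $\alpha\times[0,1]$ misses $t$, so $[C]=[K]-[U]$ in $H_1(S^3-t)$. The rectangle $\beta\times[0,3]$ also misses $t$, so $U$ is isotopic in $S^3-t$ to $(\alpha'\cup\beta)\times\{3\}$. Now (\ref{eq:levels}) gives $\lk(U,t)=l$. Therefore $q=Q-l=pl+\varepsilon$.
\QED{Lemma~\ref{numbers}}

We now perform the $m$--move. Choose $N(K)$ disjoint from $W$, so that it meets $K\times[0,3]$ in $K\times[0,\frac12]$. Take a curve $\ell\subset\partial N(K)$ of slope $m$ which contains $\alpha\times\{\frac12\}$ and does all of its winding around $K$ along $\beta$. Write $\ell=(\alpha\times\{\frac12\})\cup\beta_m$. The rectangle $\alpha\times[\frac12,1]$ is a band from $\ell$ to $C$. The $m$--move along it gives
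\[
c=\beta_m\cup(\partial\alpha\times[\tfrac12,3])\cup(\alpha'\times\{3\}),
\]
pushed slightly off $N(K)$. When $p=2$, the passage from $K$ to $\alpha'\cup\beta$ is the pinch move on a torus knot; see \cite{Ba}.

\begin{lemma}\label{trivial}
The knot $c$ is trivial in $S^3$.
\end{lemma}

\textsc{Proof.}
After forgetting $K$, we can unwind $\beta_m$ inside the part of $N(K)$ that lies along $\beta$. This isotopes $c$ to the knot $U$ above. We have seen that $U$ is isotopic to a curve of class $(1,l+\varepsilon)$ on a Heegaard torus.
\QED{Lemma~\ref{trivial}}

\textsc{Proof of Theorem~\ref{main}(1), (2).}
We have
\begin{equation}\label{eq:distance}
pQ-qP=p(Pl+\varepsilon)-(pl+\varepsilon)P=-\varepsilon.
\end{equation}
So $C$ and $h$ have different slopes. Since $Q\ge4$ and $l+\varepsilon\ge 2$, Lemma~\ref{numbers} shows that the assumptions of Section~\ref{sec:method} hold. Using $q=Q-l$ we also find
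\begin{equation}\label{eq:m}
2\,\lk(C,K)-pq=p(Q+l)=PQ-(Q-pl)=PQ-(l+\varepsilon)=m.
\end{equation}
This is condition (\ref{eq:framing}), so by Lemma~\ref{trivial} we may apply Theorem~\ref{criterion}. This proves assertion (1). By (\ref{eq:lk}) and (\ref{eq:m}), $\lk(c,K)=m-pQ=pl$.

By Theorem~\ref{criterion}(2), $K_n(m_n)$ is a filling of $X$. The index of the core of this filling is the distance between the filling slope and $h$. By (\ref{eq:distance}) it equals
\[
|np^2Q-(npq-1)P|=|P-\varepsilon np|.
\]
This is nonzero because $P\equiv1\pmod p$. Assertion (2) follows.
\QED{Theorem~\ref{main}(1), (2)}

For $p=2$ and $l=1$ we obtain the slopes $4n+10$ and the base orbifolds $S^2(4,2,|2n-3|)$. These are the slopes and orbifolds of the pretzel family mentioned in the introduction. For $p=3$ and $l=1$ the family starts from $(T_{4,5},18)$, and it has slopes $9n+18$ and base orbifolds $S^2(5,2,|3n-4|)$.

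\subsection{Hyperbolicity}\label{sub:hyperbolic}

Let $V=S^3-\inte N(c)$, which is a solid torus, and let $E=V-\inte N(K)$. By Theorem~\ref{criterion}(1) we may identify $V(K;m)$ with $Z=X\cup W_0$, so that a meridian of $V$ is a regular fiber of $W_0$. By Lemma~\ref{numbers}(1), $K(m)$ has three exceptional fibers, so it is not a union of two solid tori.

Since $\lk(K,c)\ne0$, the manifold $E$ is irreducible. It is not Seifert fibered, for otherwise its fibration would extend over $Z$, contrary to Lemma~\ref{graph}. The next two claims show that $E$ is atoroidal. Both use the fact that a torus knot is not a satellite knot.

\begin{claim}\label{separating}
No essential torus in $E$ separates $K$ from $c$.
\end{claim}

\textsc{Proof.}
Let $F$ be such a torus, and let $V'\subset V$ be the side of $F$ containing $K$. The torus $F$ compresses in $V$, but not in $V-\inte V'\subset E$. Hence $V'$ is a solid torus.

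The knot $K$ does not lie in a ball in $V'$, because $\lk(K,c)\ne0$. It is not a core of $V'$, because $F$ is essential. As $K$ is a torus knot, $V'$ must be unknotted in $S^3$.

Suppose that $F$ compresses in $Z$. Then it compresses in $V'(K;m)$. Since $Z$ is irreducible, $V'(K;m)$ is a solid torus. This makes $K(m)$ a union of two solid tori, a contradiction.

Therefore $F$ is incompressible in $Z$. It is not parallel to $\partial Z$, since $V-\inte V'$ is not a product. By Lemma~\ref{graph}, $V-\inte V'$ is the cable space $W_0$, and its regular fiber on $\partial V$ is a meridian of $V$.

The meridian of $V'$ is not a fiber of $W_0$, for otherwise $V$ would have a lens space summand of order $p$. So the fibration of $W_0$ extends to an ordinary Seifert fibration of $V$. A regular fiber of a fibered solid torus is never null-homotopic in it, and we again have a contradiction.
\QED{Claim~\ref{separating}}

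\begin{claim}\label{nonseparating}
No essential torus in $E$ has $K$ and $c$ on the same side.
\end{claim}

\textsc{Proof.}
Let $F$ be such a torus. On the side away from $K\cup c$ it bounds a nontrivial knot exterior $E'$. On the other side it bounds a knotted solid torus $S\supset K\cup c$. Since $c$ is trivial, it lies in a ball in $S$.

Suppose first that $F$ compresses in $Z$. Put $M=S-\inte N(c)$. Then $M$ has compressible boundary, whereas the exterior of $K$ in $M$ is irreducible with incompressible boundary. The torus $F$ compresses in $M(K;m)$, and compressing it gives a sphere that separates $F$ from $\partial N(c)$. So $M(K;m)$ is reducible. By Theorem~\ref{scharlemann} it has a nontrivial lens space summand, and hence so does $Z$. This contradicts Lemma~\ref{graph}.

Thus $F$ is incompressible in $Z$. By Lemma~\ref{graph}, $S(K;m)=K(m)-\inte E'$ is a solid torus, and one of the following holds.
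\begin{enumerate}
\item[(a)] $E'\cong X$, and $c$ has winding number $p$ in $S(K;m)$.
\item[(b)] $E'\cong Z$, and $c$ has winding number $1$ in $S(K;m)$.
\end{enumerate}

If $K$ lay in a ball in $S$, then $K(m)\ne S^3$ would be a summand of the solid torus $S(K;m)$. So $K$ does not lie in a ball in $S$. Since $S$ is knotted and $K$ is a torus knot, $K$ is a core of $S$, and $E'$ is the exterior of $T_{P,Q}$.

It follows that $H_1(S(K;m))$ is generated by a meridian of $K$. The knot $c$ is null-homologous in $S$, so it represents $\lk(c,K)=pl$ times this generator. This excludes (b), and in case (a) it forces $l=1$. But then $X$ has exceptional fibers of indices $2$ and $Q$, whereas those of $E'$ have indices $P\ge3$ and $Q$. So $E'\not\cong X$, a contradiction.
\QED{Claim~\ref{nonseparating}}

We have shown that $E$ is irreducible, atoroidal and not Seifert fibered. By Thurston's hyperbolization theorem \cite{Th}, the link $K\cup c$ is hyperbolic.
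\QED{Theorem~\ref{main}(3)}

\textsc{Proof of Corollary~\ref{geodesic}.}
The exterior of $K_n$ is the $(-\frac1n)$--filling of $E$ along $\partial N(c)$. By the hyperbolic Dehn surgery theorem \cite{Th}, it is hyperbolic for $|n|$ large. Moreover the core $c$ of the filling is then its unique shortest closed geodesic, and the length of $c$ tends to $0$. By Theorem~\ref{main}(1), $c$ is not a fiber of any Seifert fibration of $K_n(m_n)$.
\QED{Corollary~\ref{geodesic}}

\subsection{Comparison with twisting along seiferters}\label{sub:euler}

We distinguish the two mechanisms by the rate at which Euler numbers converge. Write $\mathbf e(Y)$ for the absolute value of the rational Euler number of a Seifert fiber space $Y$.

\begin{lemma}\label{rate}
Put $a_n=P-\varepsilon np$ and $L=\dfrac{pl^2}{Q(l+\varepsilon)}$. For $|n|$ sufficiently large,
\[
\bigl|\,\mathbf e(K_n(m_n))-L\,\bigr|=\frac{p}{|a_n|}.
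\]
\end{lemma}

\textsc{Proof.}
By (\ref{eq:m}), $m_n=p(Q+l)+np^2l^2$. Substituting $np=\varepsilon(P-a_n)$ and using $Q=Pl+\varepsilon$, we obtain
\[
m_n=\varepsilon p\,\bigl(Q(l+\varepsilon)-l^2a_n\bigr).
\]
For $|n|$ large this is nonzero. The order $|m_n|$ of the first homology group then equals $\mathbf e(K_n(m_n))$ times the product of the three indices. Hence
\[
\mathbf e(K_n(m_n))=\frac{|m_n|}{Q(l+\varepsilon)|a_n|}=\Bigl|\,L-\frac{p}{a_n}\Bigr|.
\]
Since $L>0$ and $|a_n|\to\infty$, the lemma follows.
\QED{Lemma~\ref{rate}}

\textsc{Proof of Theorem~\ref{main}(4).}
Let $c'$ be a seiferter for a Seifert surgery $(K',m')$, with preferred meridian--longitude pair $(\mu',\lambda')$. Let $X'$ be the exterior of $c'$ in $K'(m')$. The twist family along $c'$ produces the fillings $Y_j=X'(\mu'-j\lambda')$ for $j\in\mathbb Z$. Assume that for infinitely many $n$ there is an integer $j=j(n)$ with $Y_j\cong K_n(m_n)$.

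For $|n|$ large, the base orbifold of $K_n(m_n)$ is hyperbolic. So $K_n(m_n)$ is irreducible, is not a lens space, and has a unique Seifert fibration up to isomorphism. In particular the fibration of $Y_{j(n)}$ which extends that of $X'$ has no fiber of index zero, and it agrees with the fibration of $K_n(m_n)$.

Choose a basis $\sigma,h'$ of $H_1(\partial X')$ in which $h'$ is a regular fiber, and write
\[
\lambda'=x\sigma+yh',\qquad \mu'-j\lambda'=x_j\sigma+y_jh'.
\]
The core of the $j$th filling has index $|x_j|$, and the indices of the fibers in $X'$ do not depend on $j$. Since $|a_n|\to\infty$, we have $|x_{j(n)}|=|a_n|$ for all but finitely many of the $n$ under consideration. In particular the integers $x_j=x_0-jx$ are unbounded, so $x\ne0$.

There is a rational number $r$, independent of $j$, such that $\mathbf e(Y_j)=|r+y_j/x_j|$. Put $L'=|r+y/x|$. The slopes $\lambda'$ and $\mu'-j\lambda'$ have distance one, so
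\[
\bigl|\,\mathbf e(Y_j)-L'\,\bigr|\le\Bigl|\frac{y_j}{x_j}-\frac{y}{x}\Bigr|=\frac1{|x\,x_j|}\le\frac1{|x_j|}.
\]
Take $j=j(n)$ and let $|n|\to\infty$. Lemma~\ref{rate} first gives $L'=L$, and then gives $p/|a_n|\le1/|a_n|$. This contradicts $p\ge2$.
\QED{Theorem~\ref{main}(4)}

\end{document}
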